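\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage,eqsecnum]{revtex4-2}
\usepackage{bm}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\rd}{{\rm d}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Nonsingular black holes in nonlinear electrodynamics are unstable\\ in every multipole $l\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonsingular black holes in nonlinear electrodynamics are known to have a negative squared angular sound speed near the center, which signals an instability in the limit of large multipole $l$. We prove that the coupled gravitational and electromagnetic perturbations of the core are unstable for every $l\geq 2$. The result holds for any ghost-free, nondegenerate Lagrangian $\cL(F,G)$, for any electric and magnetic charges, and for any boundary condition at the center that makes the perturbation operator self-adjoint. The growth rate exceeds $l(l+1)/(2r_-)$, where $r_-$ is the radius of the innermost horizon, and this constant is optimal for each $l$. Horizonless objects with a regular center are also unstable for every $l\geq2$. For the Bardeen, Hayward, Dymnikova, and Fan-Wang metrics, the growth rate is unbounded already in the quadrupole.
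\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Gravitational collapse in General Relativity ends in a singularity when the hypotheses of Penrose's theorem are met \cite{Penrose}. Black holes (BHs) with a regular center, of which Bardeen's metric \cite{Bardeen} was the first example, escape the theorem by having an inner horizon. Many of them solve the Einstein equations with nonlinear electrodynamics (NED) as the source \cite{ABG,Bronnikov,Dymnikova,Hayward,FanWang}. We consider the action
\begin{equation}
{\cal S}=\int \rd^4x\sqrt{-g}\left[\frac{R}{2}+\cL(F,G)\right],
\label{action}
\end{equation}
in units where the reduced Planck mass is 1. The two invariants are $F=({\bm E}^2-{\bm B}^2)/2$ and $G={\bm E}\cdot{\bm B}$. We do not assume parity invariance.

Sufficient conditions for the stability of the BH exterior were obtained in Refs.~\cite{MS,NYS}. De Felice and Tsujikawa \cite{DT} turned to the core. For $\cL(F)$ and a metric with a Taylor expansion at $r=0$, they found that one photon polarization has a negative squared angular propagation speed near the center. Capuano and Longo \cite{CL} extended this to dyonic BHs in ghost-free $\cL(F,G)$ theories. Related obstructions are known with a scalar field \cite{DT2} and with curvature-dependent couplings \cite{Zhou}, and causality by itself excludes a regular center \cite{RT}.

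These instability results concern local dispersion relations in the limit $l\to\infty$. A trial function turns a negative squared speed into growing modes for all sufficiently large $l$ \cite{MS,Ezzaki}, but the threshold in $l$ then depends on the model. An unstable exterior quadrupole was found in one particular example \cite{Ezzaki}. Moreover, the negative speed is guaranteed only close to $r=0$, where a kinetic eigenvalue of the photon tends to zero and perturbative control may be lost \cite{CL}. It has thus remained open whether the low multipoles of a regular core can be stable. If they could, one might hope to save these BHs by modifying the theory at short angular wavelengths.

In this paper we show that they cannot, and we find the best universal bound on the growth rate. Let $\Gamma_l$ be the growth rate of the multipole $l$ in the static region around the center, defined precisely in Sec.~\ref{persec}. For every ghost-free nonsingular BH with innermost horizon $r_-$, we prove
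\begin{equation}
\Gamma_l>\frac{l(l+1)}{2r_-}\qquad\text{for all } l\geq2\,,
\label{main}
\end{equation}
and we show that the right-hand side cannot be improved. We also prove $\Gamma_l>0$ for horizonless objects, and $\Gamma_l=\infty$ for all $l\geq 2$ in the standard models. No eikonal approximation is made, and the mixing with gravity is kept exactly. The proof rests on a form of the perturbation energy for which a trial function can be written down for an arbitrary metric.

The closest analogue we know of is the instability of the inner static region of the Reissner-Nordstr\"om BH, found by Dotti and Gleiser \cite{DG}. That result concerns a singular center and relies on exact solutions special to Maxwell theory.

\section{Nonsingular solutions in NED}
\label{backsec}

We treat the two charges on an equal footing by using the Hamiltonian form of NED \cite{DeserT,GR}. The displacement is ${\bm D}=\cL_{,F}{\bm E}+\cL_{,G}{\bm B}$, and the energy density is $\cH({\bm D},{\bm B})={\bm D}\cdot{\bm E}-\cL$. With $({\bm B}^1,{\bm B}^2)=({\bm D},{\bm B})$, we have
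\begin{equation}
\frac{\partial\cH}{\partial{\bm B}^I}=\sK_{IJ}{\bm B}^J\,,\qquad
\sK=\frac{1}{\cL_{,F}}
\begin{pmatrix}1&-\cL_{,G}\\-\cL_{,G}&\cL_{,F}^2+\cL_{,G}^2\end{pmatrix},\qquad \det\sK=1\,.
\label{Kdef}
\end{equation}
Only a smooth $\cH$ with this structure is needed below. Electric models whose Lagrangian has several branches are therefore included.

For a static, spherically symmetric solution, $T^t{}_t=T^r{}_r$ allows us to write
\begin{equation}
\rd s^2=-f(r)\,\rd t^2+\frac{\rd r^2}{f(r)}+r^2(\rd\theta^2+\sin^2\theta\,\rd\varphi^2)\,.
\end{equation}
The fields are radial and equal to $q^I/r^2$, where $q=(q_E,q_M)\neq0$. For two such doublets we write $u\cdot v=u^T\sK v$, $|u|^2=u\cdot u$, and $u\wedge v=u^1v^2-u^2v^1$, with $\sK$ evaluated on the background. The background density $\rho(r)=\cH$ satisfies $\rho'=-2|q|^2/r^5$, and the Einstein equations give
\begin{equation}
(rf)'=1-r^2\rho\,,\qquad
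\Omega\equiv r^2f''-2f+2=-r^3\rho'=\frac{2|q|^2}{r^2}\,.
\label{back}
\end{equation}
Let $\sC$ be the $2\times2$ Hessian of $\cH$ with respect to the radial components of ${\bm B}^I$. Differentiating Eq.~(\ref{Kdef}) along the background gives $(\sK q/r^2)'=-2\sC q/r^3$, that is,
\begin{equation}
\sR\,q=0\,,\qquad \sR\equiv\sC-\sK+\frac r2\sK'\,.
\label{Rq}
\end{equation}

For a BH, $r_-$ denotes the smallest zero of $f$, which may have any multiplicity. A horizonless object has $f>0$ everywhere and $f\to1$ at infinity, and in this case we set $r_-=\infty$. We call $0<r<r_-$ the core. Throughout the paper we assume the following.
\begin{enumerate}
\item[(i)] The center is regular: $f=1+{\cal O}(r^2)$ as $r\to0$.
\item[(ii)] The theory is nondegenerate: $\cH$ is smooth near the field values attained in the core and on its horizon.
\item[(iii)] There is no ghost at these values: $\cL_{,F}>0$, or equivalently $\sK>0$, or $\Omega>0$.
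\end{enumerate}
Condition (i) follows from a bounded Kretschmann scalar and requires no expansion of $f$. Nothing is assumed about the theory at the infinite field strength reached at $r=0$.

It is useful to introduce
\begin{equation}
\mu=\frac{1-f}{r^2}\,,\qquad \delta=2-2f+rf'=-r^3\mu'\,,\qquad\text{so that}\qquad (r\delta)'=\Omega\,.
\label{delta}
\end{equation}
By (iii), $r\delta$ is increasing. If its limit at $r=0$ were nonzero, then $|\mu'|$ would grow at least as $r^{-4}$, in conflict with (i). Hence
\begin{equation}
r\delta=\int_0^r\Omega\,\rd r>0\,,
\label{deltapos}
\end{equation}
and $\mu$ is strictly decreasing. Comparing $\mu(r)$ with its value at $r_-$, we obtain
\begin{equation}
f<1-\frac{r^2}{r_-^2}\qquad\text{in the core.}
\label{fbound}
\end{equation}
For a horizonless object this reads $f<1$.

For an asymptotically flat BH that satisfies (ii) at all $r>0$, condition (iii) is automatic. Indeed, $\det\sK=1$ makes $\sK$ definite with a fixed sign. If the sign were negative, the argument above would give $f>1$ everywhere, and there would be no horizon.

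\section{Energy of perturbations}
\label{persec}

We fix a multipole $l\geq2$ and set
\begin{equation}
L=l(l+1)\,,\qquad \lambda=L-2\,,\qquad \Delta=\lambda+\delta=L-2f+rf'\,.
\end{equation}
Equation (\ref{deltapos}) shows that $\Delta>\lambda>0$, and Eq.~(\ref{delta}) gives $(r\Delta)'=\lambda+\Omega$.

After all constraints are solved, four fields remain. These are the even-parity gravitational perturbation $Z$, the odd-parity gravitational perturbation $P$, and a doublet $a$ that describes the two photon polarizations. We write $\Psi=(Z,a)$ and $\Phi=(Z,a,P)$, and define
\begin{equation}
\langle\Psi,\tilde\Psi\rangle=\frac\lambda2Z\tilde Z+a\cdot\tilde a\,,\qquad
\cD\Psi=\left(rZ'-Z+e,\;\; ra'-\frac{e}{r}\,q\right),\qquad
e=\frac{1}{\Delta}\left(\lambda Z-\frac{2\,q\cdot a}{r}\right).
\label{Ddef}
\end{equation}
In Appendix~A we show that the exact second-order action is
\begin{equation}
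{\cal S}^{(2)}=\frac L2\int\rd t\left(\|\dot\Phi\|^2-U[\Phi]\right),\qquad
\|\Phi\|^2=\int_0^{r_-}\frac{\rd r}{f}\left[\langle\Psi,\Psi\rangle+\frac\lambda2P^2\right],
\label{S2}
\end{equation}
with the potential energy
\begin{align}
U[\Phi]=\int_0^{r_-}\frac{\rd r}{r^2}\bigg\{&f\langle\cD\Psi,\cD\Psi\rangle+L\langle\Psi,\cD\Psi\rangle+\frac L2\langle\Psi,\Psi\rangle\nonumber\\
&+L\,a^T\sR\,a+\frac{\lambda f}{2}\left[(rP)'\right]^2+\frac12\left(\lambda P+\frac{2\,q\wedge a}{r}\right)^2\bigg\}\,.
\label{U}
\end{align}
Here $U$ is defined on test fields, by which we mean smooth fields of compact support in the open core. No boundary terms arise for them. Writing the energy in terms of a first-order operator is in the spirit of Chandrasekhar's factorization of BH potentials \cite{Chandra}. On the Schwarzschild metric, the $Z$ and $P$ terms of Eq.~(\ref{U}) reproduce the Zerilli and Regge-Wheeler potentials \cite{RWZ}.

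The equations of motion are $\ddot\Phi+\hat H\Phi=0$, where $\hat H$ is the real symmetric operator whose quadratic form is $U$. Being real, it has self-adjoint extensions \cite{RS}. A choice of extension is a choice of energy-conserving boundary condition. We define $\Gamma_l\in[0,\infty]$ by
\begin{equation}
\Gamma_l^2=\max\left\{0,\ \sup_{\Phi\neq0}\frac{-U[\Phi]}{\|\Phi\|^2}\right\},
\label{Gamma}
\end{equation}
where the supremum runs over test fields. This number is independent of the boundary condition. For any $0<\gamma<\Gamma_l$ and any self-adjoint extension, it has two consequences.

First, the spectrum of $\hat H$ extends below $-\gamma^2$. Choose $\Phi\neq0$ with spectral support in a bounded subset of $(-\infty,-\gamma^2]$. Then $\cosh(t\sqrt{-\hat H})\,\Phi$ is a solution of finite norm for all $t$, and its norm is at least $\|\Phi\|\cosh\gamma t$. If $\Gamma_l$ is finite, the spectrum of the Friedrichs extension does not extend below $-\Gamma_l^2$. Thus $\Gamma_l$ is the growth rate under the most stable boundary condition.

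Second, the growth can be triggered by smooth data that vanish near the center and near the horizon. We use the convexity argument of Ref.~\cite{LMP}. Take a test field with $U[\Phi]+\gamma^2\|\Phi\|^2<0$, and start from $\Phi$ with the velocity $\gamma\Phi$. The conserved energy ${\cal E}=\|\dot\Phi\|^2+(\Phi,\hat H\Phi)$ is negative, so $I=\|\Phi\|^2$ obeys $\ddot I=4\|\dot\Phi\|^2-2{\cal E}\geq\dot I^2/I$. Then $\ln I$ is convex, and
\begin{equation}
\|\Phi(t)\|\geq e^{\gamma t}\|\Phi(0)\|
\end{equation}
for as long as the solution exists. Since the variables $\Phi$ are gauge invariant, this growth is not a coordinate effect.

\section{Instability of every multipole}
\label{inssec}

The key observation is that the equation $\cD\Psi=-\Psi$ has an explicit solution on every background,
\begin{equation}
\Psi_0=(Z_0,a_0)=\left(\frac{\delta}{\Delta},\ \frac{\lambda\,q}{r\Delta}\right).
\label{Psi0}
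\end{equation}
To check this, use $r\Delta'=\Omega-\delta$ and $2|q|^2/r^2=\Omega$. They give $e=\lambda(\delta-\Omega)/\Delta^2$, $rZ_0'=-e$, and $ra_0'=-a_0+eq/r$, as required.

We take trial fields of the form $\Psi=\chi(r)\Psi_0$ and $P=0$. Since $a$ is parallel to $q$, the second line of Eq.~(\ref{U}) vanishes by Eq.~(\ref{Rq}). We also have $\cD\Psi=(r\chi'-\chi)\Psi_0$. Therefore
\begin{equation}
U=\int_0^{r_-}\frac{w\,\rd r}{r^2}\left[f(r\chi'-\chi)^2+L\chi(r\chi'-\chi)+\frac L2\chi^2\right],\qquad
\|\Phi\|^2=\int_0^{r_-}\frac{w\chi^2}{f}\,\rd r\,,
\label{Uchi}
\end{equation}
where
\begin{equation}
w=\langle\Psi_0,\Psi_0\rangle=\frac{\lambda(\delta^2+\lambda\Omega)}{2\Delta^2}>0\,.
\label{w}
\end{equation}
The Lagrangian and the charges have dropped out, and only the metric remains.

The regularity of the center enters through the property
\begin{equation}
\int_0^{r_1}\frac{w}{r^2}\,\rd r<\infty\qquad(0<r_1<r_-)\,.
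\label{wint}
\end{equation}
To prove it, note that $w\leq(\delta+\Omega)/2$. The integral of $\delta/r^3=-\mu'$ converges at $r=0$ because $\mu$ is bounded, and hence so does that of $\delta/r^2$. Integration by parts then gives $\int_0^{r_1}\Omega\,r^{-2}\rd r\leq\delta(r_1)/r_1+2\int_0^{r_1}\delta\,r^{-2}\rd r$.

Suppose now that $\chi$ and $r\chi'$ are bounded near $r=0$. Multiply $\chi$ by a smooth step $\eta(r/\epsilon)$ that rises from 0 to 1 between $r=\epsilon$ and $2\epsilon$. This changes both integrals in Eq.~(\ref{Uchi}) by at most a constant times $\int_0^{2\epsilon}w\,r^{-2}\rd r$, which tends to zero with $\epsilon$. Such a $\chi$ can thus be used in Eq.~(\ref{Gamma}) even though it does not vanish at the center.

\subsection{Black holes}

\begin{theorem}
\label{thmBH}
Every BH satisfying {\rm (i)--(iii)} has $\Gamma_l>l(l+1)/(2r_-)$ for all $l\geq2$. For each $l\geq2$, the infimum of $r_-\Gamma_l$ over these BHs equals $l(l+1)/2$.
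\end{theorem}

\begin{proof}
Put $x=r/r_-$ and choose
\begin{equation}
\chi=\exp\left[-\int_0^r\frac{X-1}{r}\,\rd r\right],\qquad
X=\frac{1}{f}\left(1+\frac\lambda2x^2\right),
\label{chi}
\end{equation}
so that $r\chi'-\chi=-X\chi$.

Near the center $X=1+{\cal O}(r^2)$, so $\chi$ and $r\chi'$ are bounded and the cutoff described above applies. Near the horizon we use $r_*=\int\rd r/f$, which tends to $+\infty$. There $w$ is bounded, while $\chi$ and $\rd\chi/\rd r_*$ decay exponentially in $r_*$. Both integrals in Eq.~(\ref{Uchi}) converge, and a cutoff of unit width at large $r_*$ changes them by an arbitrarily small amount.

For $\gamma=L/(2r_-)$, Eq.~(\ref{Uchi}) gives
\begin{equation}
U+\gamma^2\|\Phi\|^2=\int_0^{r_-}\frac{w\chi^2}{r^2f}
\left[\left(fX-\frac L2\right)^2-\frac{L^2}{4}(1-x^2)+\frac{Lf}{2}\right]\rd r\,.
\end{equation}
We have $fX-L/2=-\lambda(1-x^2)/2$, and Eq.~(\ref{fbound}) gives $f<1-x^2$. The square bracket is therefore smaller than
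\begin{equation}
(1-x^2)\left[\frac{\lambda^2}{4}(1-x^2)-\frac{L\lambda}{4}\right]
=-\frac\lambda4(1-x^2)(2+\lambda x^2)<0\,.
\end{equation}
Hence $U+\gamma^2\|\Phi\|^2<0$. This strict inequality survives the two cutoffs, and so $\Gamma_l>\gamma$. The statement about the infimum is proved in Appendix~B.
\end{proof}

The trial field varies on the scale of the core, and after the cutoff it vanishes for $r<r_c$, with some $r_c>0$ depending on the solution and on $l$. On its support, $\sK$ and $\sK^{-1}$ are bounded. Consequently, the bound (\ref{main}) survives any change of the perturbation equations that is confined to $r<r_c$ and keeps them self-adjoint with a positive norm. In particular, it does not depend on how the degeneracy of $\sK$ at the center is resolved.

The quadrupole grows by a factor $e$ in a time shorter than $r_-/3$. We can compare this with the inner surface gravity $\kappa_-=-f'(r_-)/2$, which sets the rate of mass inflation \cite{PI}. Equation (\ref{delta}) gives $\kappa_-=[2-\delta(r_-)]/(2r_-)<1/r_-$, and thus
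\begin{equation}
\Gamma_l>\frac{l(l+1)}{2}\,\kappa_-\geq3\kappa_-\,.
\end{equation}
Tuning $\kappa_-$ to zero, as proposed to avoid mass inflation \cite{inner}, leaves the bound (\ref{main}) unchanged.

\subsection{Horizonless objects}

\begin{theorem}
\label{thmsol}
Every horizonless object satisfying {\rm (i)--(iii)} has $\Gamma_l>0$ for all $l\geq2$.
\end{theorem}

\begin{proof}
For $\chi=1$, Eq.~(\ref{Uchi}) becomes
\begin{equation}
U=-\int_0^\infty\left(\frac L2-f\right)\frac{w}{r^2}\,\rd r\,,
\end{equation}
which is negative because $f<1$ and $L/2\geq3$. The integral converges at the center by Eq.~(\ref{wint}). It converges at infinity because
\begin{equation}
\frac{w}{r^2}\leq\frac{\lambda}{2r^2}+\frac{\lambda^2}{2}\,\frac{(r\Delta)'}{(r\Delta)^2}\,.
\end{equation}
A smooth cutoff between $r_1$ and $2r_1$ changes $U$ by at most a constant times $\int_{r_1}^\infty w\,r^{-2}\rd r$. Taking $r_1$ large and cutting off at the center as before, we obtain a test field with $U<0$.
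\end{proof}

These objects have no horizon, so the unstable region is in causal contact with infinity.

\subsection{Cores with a power-law profile}

In most models, $f=1+f_2r^2+f_nr^n+\cdots$ with some $n>2$, so that $\Omega\simeq(n-2)(n+1)f_nr^n$. The squared angular speed found in Ref.~\cite{DT} then tends to $-n/2$, which acts as an attractive $1/r^2$ potential. At fixed $l$, the radial gradient energy scales in the same way. The outcome is decided by the competition between the two, as in the quantum-mechanical fall to the center \cite{Case}.

\begin{theorem}
\label{thmpow}
Assume {\rm (i)--(iii)}, and let $\Omega=c\,r^n[1+o(1)]$ as $r\to0$, with $c>0$. If $l\geq2$ and
\begin{equation}
l(l+1)>\frac{(n+1)^2}{2n}\,,
\label{thr}
\end{equation}
then $\Gamma_l=\infty$.
\end{theorem}

\begin{proof}
Equations (\ref{deltapos}) and (\ref{w}) give $w=(c/2)r^n[1+o(1)]$. Take $\chi=r^{(1-n)/2}\eta(s)$, where $s=\ln(r/\epsilon)$ and $\eta$ is smooth with compact support. As $\epsilon\to0$, Eq.~(\ref{Uchi}) gives
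\begin{equation}
U\to\frac c2\int\rd s\left\{\left(\frac{\rd\eta}{\rd s}\right)^2+\left[\frac{(n+1)^2}{4}-\frac{nL}{2}\right]\eta^2\right\},\qquad
\|\Phi\|^2={\cal O}(\epsilon^2)\,.
\end{equation}
Under the condition (\ref{thr}), the limit of $U$ is negative for a sufficiently broad $\eta$. Hence $-U/\|\Phi\|^2\to\infty$.
\end{proof}

For $2<n<5+2\sqrt6\simeq9.9$, the condition (\ref{thr}) holds for all $l\geq2$. The standard metrics have the following densities, where $r_0$ is a length:
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
Metric & $\rho\propto$ & $n$\\
\hline
Fan-Wang \cite{FanWang} & $(r+r_0)^{-4}$ & 3\\
Bardeen \cite{Bardeen} & $(r^2+r_0^2)^{-5/2}$ & 4\\
Dymnikova \cite{Dymnikova} & $(r^2+r_0^2)^{-2}$ & 4\\
Hayward \cite{Hayward} & $(r^3+r_0^3)^{-2}$ & 5\\
\hline
\end{tabular}
\end{center}
In each case $\rho'<0$, so (iii) holds and $n$ follows from $\Omega=-r^3\rho'$. For any nondegenerate NED source of these metrics, with or without horizons, the spectrum of $\hat H$ is unbounded below in every multipole $l\geq2$. Even if only the quadrupole is kept, the solution does not depend continuously on its initial data in the norm (\ref{S2}).

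\section{Conclusions}
\label{consec}

We have proved that a regular charged center in ghost-free NED is linearly unstable in each multipole $l\geq2$. For BHs, the growth rate exceeds $l(l+1)/(2r_-)$, and no larger universal bound exists. The instability known from the eikonal limit \cite{DT,CL} therefore reaches down to the quadrupole and is present on the scale of the whole core. It cannot be removed by a cutoff on $l$, by a self-adjoint boundary condition at the center, or by a degenerate inner horizon.

The proofs extend to several Abelian fields, provided that $\cL$ depends on their bilinear invariants and $\sK>0$. In that case $\cL_{,F}$ and $\cL_{,G}$ become symmetric matrices, $\sK$ is symplectic, and $\wedge$ is the symplectic product. These are the only properties of $\sK$ used in Appendix~A.

Our results are linear, and we have not treated $l=1$. For a BH they concern the region behind the inner horizon, so they are compatible with a stable exterior. The nonlinear fate of the core remains open. It would also be useful to know whether a trial field like (\ref{Psi0}) exists when dynamical scalar fields are added.

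\section*{Appendix~A:~Second-order action}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $Y(\theta)$ be the normalized axisymmetric harmonic of degree $l$. Let $S_b$ be the vector on the unit sphere with $S_\theta=0$ and $S_\varphi=-\sin\theta\,Y_{,\theta}$. We adopt the complete gauge fixing of Ref.~\cite{DT}, in which the nonzero metric perturbations are
\begin{equation}
h_{tt}=fH_0Y,\quad h_{tr}=H_1Y,\quad h_{rr}=\frac{H_2Y}{f},\quad h_{tb}=QS_b,\quad h_{rb}=h_1\nabla_bY+WS_b\,.
\end{equation}
The symbol $\simeq$ denotes equality up to total derivatives in the action.

\subsection*{1. Gravitational terms}

We split the action into $\int\rd^4x\sqrt{-g}\,[R/2-\rho(r)]$, with $\rho(r)$ held fixed, and a remainder. The first part depends on the theory only through $f$. Its second-order Lagrangian can therefore be taken from the magnetic $\cL(F)$ case in Appendix~A of Ref.~\cite{DT}. One sets $A_0'=0$ and $\cL=-\rho$ there, and omits the terms containing $q_M$ or a vector perturbation, which make up the remainder. With $\Pi=r\dot W-rQ'+2Q$, the result is
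\begin{align}
\cL_g={}&H_0\,{\cal C}_g+\frac L4\left(H_1^2+\dot h_1^2\right)+H_1\left(r\dot H_2-\frac L2\dot h_1\right)+\frac{(rf)'}{4}H_2^2-\frac{L(2f+rf')}{4r}H_2h_1\nonumber\\
&+\frac{Lf}{2r^2}h_1^2+\frac{L}{4r^2}\left(\Pi^2-\lambda fW^2+\frac{\lambda Q^2}{f}\right),\label{Lg}\\
{\cal C}_g={}&-\frac{rf}{2}H_2'+\frac{Lf}{2}h_1'-\left[\frac{(rf)'}{2}+\frac L4\right]H_2+\frac{L(2f+rf')}{4r}h_1\,.
\end{align}

\subsection*{2. Electromagnetic terms}

Let $N$ and $N^i$ be the lapse and shift, let ${\cal A}_i$ be the vector potential, and let ${\cal B}^{Ii}$ be the vector densities associated with ${\bm B}^I$. In first-order form, the remainder is
\begin{equation}
\int\rd^4x\left[-{\cal B}^{1i}\dot{\cal A}_i+\epsilon_{ijk}N^i{\cal B}^{1j}{\cal B}^{2k}-\sqrt{-g}\,(\cH-\rho)\right],
\label{Sm}
\end{equation}
where both densities are divergence free. They can be parametrized by two doublets $A(t,r)$ and $\beta(t,r)$ as
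\begin{equation}
{\cal B}^{r}=\sin\theta\,(q+LAY)\,,\qquad {\cal B}^{b}=\sin\theta\,(A'\nabla^bY+\beta S^b)\,.
\end{equation}
The corresponding perturbation of the potential is $\delta{\cal A}_r=\beta^2Y$ and $\delta{\cal A}_b=A^2S_b$, where the superscript 2 is the doublet index. After integration over the sphere, the first two terms of Eq.~(\ref{Sm}) give
\begin{equation}
L\,\dot A\wedge\beta-\frac{LQ}{r^2}\,j'\,,\qquad j\equiv q\wedge A\,.
\label{symp}
\end{equation}

To expand the last term, we use an orthonormal frame adapted to the spheres. The normal component of the fields is exactly $(q+LAY)/r^2$. To first order, the tangential component is
\begin{equation}
{\bm B}_\perp=\frac{\sqrt f}{r}\left[\left(A'+\frac{qh_1}{r^2}\right)\nabla Y+\tilde\beta\,S\right],\qquad\tilde\beta=\beta+\frac{qW}{r^2}\,.
\end{equation}
By Eq.~(\ref{Kdef}) and the definition of $\sC$, up to second order
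\begin{equation}
\cH-\rho=\frac{LY}{r^4}\,q\cdot A+\frac{L^2Y^2}{2r^4}A^T\sC A+\frac12\sK_{IJ}{\bm B}^I_\perp\cdot{\bm B}^J_\perp\,.
\end{equation}
To first order, $\sqrt{-g}=r^2\sin\theta\,[1+(H_2-H_0)Y/2]$.

In terms of $\tilde\beta$, the expression (\ref{symp}) is $\simeq L\dot A\wedge\tilde\beta-Lj\Pi/r^3$. The field $\tilde\beta$ thus appears only in $L\dot A\wedge\tilde\beta-Lf|\tilde\beta|^2/2$. Eliminating it gives $L|\dot A|^2/(2f)$, because $\sK$ is symplectic ($\det\sK=1$). With $y=q\cdot A/r$, we arrive at
\begin{equation}
\cL_{\rm em}=\frac L2\left[\frac{|\dot A|^2}{f}-f\left|A'+\frac{qh_1}{r^2}\right|^2-\frac{L}{r^2}A^T\sC A+\frac yr(H_0-H_2)-\frac{2j\Pi}{r^3}\right].
\label{Lem}
\end{equation}

\subsection*{3. Odd-parity metric perturbations}

The terms of $\cL_g+\cL_{\rm em}$ containing $Q$ or $W$ are
\begin{equation}
\frac{L}{4r^2}\left[\left(\Pi-\frac{2j}{r}\right)^2-\frac{4j^2}{r^2}-\lambda fW^2+\frac{\lambda Q^2}{f}\right].
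\end{equation}
We introduce $P$ by replacing the first square with $2\lambda P(\Pi-2j/r)-\lambda^2P^2$. The equations for $W$ and $Q$ become $W=-r\dot P/f$ and $Q=-f(rP)'$. Substituting them leaves
\begin{equation}
\frac L2\left\{\frac{\lambda\dot P^2}{2f}-\frac{\lambda f}{2r^2}\left[(rP)'\right]^2-\frac{1}{2r^2}\left(\lambda P+\frac{2j}{r}\right)^2\right\}.
\label{odd}
\end{equation}

\subsection*{4. Even-parity metric perturbations}

We trade $(H_2,h_1,A)$ for $(Z,k,a)$ through
\begin{equation}
rH_2-Lh_1=\Delta\,\zeta\,,\qquad h_1=k-\zeta\,,\qquad A=a+\frac{qZ}{r}\,,\qquad\text{where}\quad\zeta\equiv\frac{LZ}{2f}\,.
\end{equation}
Note that $j=q\wedge a$. The coefficient of $H_0$ is ${\cal C}_g+Ly/(2r)=-L[r(\Delta Z)'+\Delta k-2y]/(4r)$, so the constraint reads
\begin{equation}
\Delta k=2y-r(\Delta Z)'\,.
\label{con}
\end{equation}
We also define $d=rA'+qk/r$. Using $y=q\cdot a/r+\Omega Z/2$ and $(r\Delta)'=\lambda+\Omega$, we find
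\begin{equation}
(-k,\ d)=\cD\Psi\,,
\label{kd}
\end{equation}
with $\cD$ given by Eq.~(\ref{Ddef}).

Consider first the terms with time derivatives. Eliminating $H_1$ from Eq.~(\ref{Lg}) gives
\begin{equation}
-\frac{L\Delta\dot Z}{2f}\left[\dot k+\frac{rf'-2f}{2f}\dot Z\right]
\simeq-\frac{L\dot Z\dot y}{f}-\frac{L\dot Z^2}{4}\left[\Delta^2\left(\frac{r}{f\Delta}\right)'+\frac{\Delta(rf'-2f)}{f^2}\right],
\end{equation}
where we used Eq.~(\ref{con}). The last bracket equals $-(\lambda+\Omega)/f$. Adding $L|\dot A|^2/(2f)$ and using $2|q|^2/r^2=\Omega$, we obtain the kinetic term
\begin{equation}
\frac{L}{2f}\left(\frac\lambda2\dot Z^2+|\dot a|^2\right).
\label{kin}
\end{equation}

We write the remaining terms of Eqs.~(\ref{Lg}) and (\ref{Lem}) as $-L\,{\cal U}/(2r^2)$, with
\begin{equation}
{\cal U}=f\left|d-\frac{q\zeta}{r}\right|^2+LA^T\sC A-\frac{(rf)'}{2L}(rH_2)^2+rH_2\left[\frac{2f+rf'}{2}h_1+y\right]-fh_1^2\,.
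\end{equation}
Substituting $h_1=k-\zeta$ and $rH_2=Lk+(rf'-2f)\zeta$, we get
\begin{align}
{\cal U}&=f\left(|d|^2+\frac\lambda2k^2\right)+L\left[A^T\sC A+ky-Zy-\frac Zr\,q\cdot d-\frac\lambda2Zk\right]+{\cal T}\,,\label{U1}\\
{\cal T}&=rf'\zeta\left(y-\frac{\Delta k}{2}\right)+\frac{\zeta^2}{2}\left[-\frac{(rf)'\Delta^2}{L}+rf'\Delta+(\lambda+\Omega)f\right].
\end{align}

By Eq.~(\ref{con}), the first term of ${\cal T}/r^2$ equals $Lf'\,[(\Delta Z)^2]'/(8f\Delta)$. Integration by parts then gives ${\cal T}/r^2\simeq LZ^2{\cal J}/(8r^2f^2)$, where
\begin{align}
{\cal J}&=-r^2f^2\Delta^2\left(\frac{f'}{f\Delta}\right)'-(rf)'\Delta^2+Lrf'\Delta+L(\lambda+\Omega)f\nonumber\\
&=f\left[-\Delta r^2f''+r^2f'\Delta'-\Delta^2+2\Delta rf'+L(\lambda+\Omega)\right]
=2f^2(\lambda+\Omega)\,.
\end{align}
Here we used $\Delta=L-2f+rf'$, $r\Delta'=\lambda+\Omega-\Delta$, and $r^2f''+L-2f=\lambda+\Omega$. We may therefore replace ${\cal T}$ by $L(\lambda+\Omega)Z^2/4$.

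Finally, we insert $\sC=\sR+\sK-r\sK'/2$ and integrate the $\sK'$ term by parts:
\begin{equation}
\frac{A^T\sC A}{r^2}\simeq\frac{1}{r^2}\left(A^T\sR A+\frac{|A|^2}{2}+rA\cdot A'\right)
=\frac{1}{r^2}\left(a^T\sR\,a+\frac{|A|^2}{2}+A\cdot d-ky\right).
\end{equation}
The last step uses Eq.~(\ref{Rq}). The terms $ky$ now cancel in Eq.~(\ref{U1}). Since $|a|^2=|A|^2-2Zy+\Omega Z^2/2$, we are left with
\begin{equation}
{\cal U}\simeq f\left(|d|^2+\frac\lambda2k^2\right)+L\left(a\cdot d-\frac\lambda2Zk\right)+\frac L2\left(|a|^2+\frac\lambda2Z^2\right)+L\,a^T\sR\,a\,.
\end{equation}
Together with Eqs.~(\ref{odd}), (\ref{kd}), and (\ref{kin}), this proves Eqs.~(\ref{S2}) and (\ref{U}).

The fields $\tilde\beta$, $H_1$, $Q$, and $W$ were eliminated through their own algebraic equations. The same is true of the pair $(k,H_0)$, because $\Delta\neq0$. Every solution of the reduced system therefore determines a solution of the full linearized equations.

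\section*{Appendix~B:~Optimality of the bound}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

We fix $l\geq2$ and construct BHs for which $r_-\Gamma_l$ is arbitrarily close to $L/2$. Let $n\geq2L$ be an even integer, and let $\epsilon>0$ be small. For $r\leq2$, take
\begin{equation}
f=1-(1+\epsilon)r^2+\epsilon r^n\,,\qquad\rho=3(1+\epsilon)-\epsilon(n+1)r^{n-2}\,.
\end{equation}
Then $r_-=1$ and $f'(1)<0$, while $\delta=\epsilon(n-2)r^n$ and $\Omega=(n+1)\delta$.

Choose $q_M>0$ and $q_E=0$. Continue $\rho$ to $r>2$ as a smooth positive function with $\rho'<0$ that equals $q_M^2/(2r^4)$ at large $r$. Define $\cL(F)=-\rho(r)$ at $F=-q_M^2/(2r^4)$. This theory is Maxwell's at weak field and has $\cL_{,F}=r^2\Omega/(2q_M^2)>0$. The solution is an asymptotically flat BH that satisfies (i)--(iii).

Here $\sK={\rm diag}(1/\cL_{,F},\cL_{,F})$, the matrix $\sC$ is diagonal, and $\sC_{11}=\sK_{11}$. The pair $(P,a^1)$ decouples from $(Z,a^2)$. Its energy consists of the last two terms of Eq.~(\ref{U}) and, after an integration by parts, of
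\begin{equation}
\int\rd r\,\sK_{11}\left[f(a^{1\prime})^2+\frac{L}{r^2}(a^1)^2\right].
\end{equation}
This energy is nonnegative, so only $(Z,a^2)$ can grow.

For this pair we use $\phi=(\sqrt{\lambda/2}\,Z,\sqrt{\cL_{,F}}\,a^2)$ and set $\nu=n/2+1$. In the core $\cL_{,F}\propto r^{2\nu}$, and Eq.~(\ref{Ddef}) becomes $\cD\phi=r\phi'+\sS\phi$ with
\begin{equation}
\sS=-\begin{pmatrix}1&0\\0&\nu\end{pmatrix}+\frac{vv^T}{\Delta}\,,\qquad v^T=(\sqrt\lambda,\,-\sqrt\Omega)\,.
\end{equation}
The norm is $\int_0^1\phi^T\phi\,\rd r/f$, and the energy is
\begin{equation}
U=\int_0^1\rd r\left(f\phi'^T\phi'+\phi^T\sV\phi\right),\qquad
\sV=\frac{f\sS^2+L(\sS+1)}{r^2}-\left(\frac{f\sS}{r}\right)'.
\end{equation}

At $\epsilon=0$, we have $f=f_0\equiv1-r^2$ and $\sS={\rm diag}(0,-\nu)$. Then $\sV$ reduces to
\begin{equation}
\sV_0={\rm diag}\left(\frac{L}{r^2},\ V_2\right),\qquad V_2=\frac{(\nu-1)(\nu-L)}{r^2}-\nu(\nu+1)\,,
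\end{equation}
where the second entry gives a P\"oschl-Teller problem. Define
\begin{equation}
p=\frac12+\sqrt{\frac14+(\nu-1)(\nu-L)}\,,\qquad\gamma_0=\nu-p\,,\qquad u=r^pf_0^{\gamma_0/2}\,.
\end{equation}
Direct differentiation gives $(f_0u')'/u=V_2+\gamma_0^2/f_0$. For any test function $\phi_2$, it follows that
\begin{equation}
\int_0^1\rd r\left[f_0\phi_2'^2+\left(V_2+\frac{\gamma_0^2}{f_0}\right)\phi_2^2\right]=\int_0^1\rd r\,f_0u^2\left[\left(\frac{\phi_2}{u}\right)'\right]^2\geq0\,.
\label{PT}
\end{equation}
The same lower bound holds for $\phi_1$, since its potential is positive.

We now restore $\epsilon>0$ at fixed $n$. On $0<r<1$, we have $(1-n\epsilon/2)f_0\leq f\leq f_0$ and $f-f_0={\cal O}(\epsilon r^2)$, while $\sS$ changes by ${\cal O}(\sqrt\epsilon\,r^{n/2})$. The last two estimates may be differentiated. Since $n\geq4$, they give $\sV-\sV_0={\cal O}(\sqrt\epsilon)$ uniformly in $r$. We also have $\sV_0\geq-\nu(\nu+1)$, because $\nu>L$. Hence there is a constant $c_1$, depending only on $n$ and $l$, such that
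\begin{align}
U&\geq\left(1-\frac{n\epsilon}{2}\right)\int_0^1\rd r\left(f_0\phi'^T\phi'+\phi^T\sV_0\phi\right)-c_1\sqrt\epsilon\int_0^1\phi^T\phi\,\rd r\nonumber\\
&\geq-\left(\gamma_0^2+c_1\sqrt\epsilon\right)\int_0^1\frac{\phi^T\phi}{f}\,\rd r\,.
\end{align}
The second line follows from Eq.~(\ref{PT}) and $f\leq f_0\leq1$. Thus $\Gamma_l^2\leq\gamma_0^2+c_1\sqrt\epsilon$, where
\begin{equation}
\gamma_0=\nu-\frac12-\sqrt{\left(\nu-\frac{L+1}{2}\right)^2-\frac{L\lambda}{4}}\ \longrightarrow\ \frac L2\qquad(n\to\infty)\,.
\end{equation}
Choosing first $n$ large and then $\epsilon$ small brings $r_-\Gamma_l$ arbitrarily close to $L/2$. This completes the proof of Theorem~\ref{thmBH}.

\end{document}
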